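\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,enumerate,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{proposition}[theorem]{Proposition}
  \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}
  \newtheorem*{definition*}{Definition}
\theoremstyle{remark}
  \newtheorem{remark}[theorem]{Remark}
  \newtheorem{question}[theorem]{Question}
  \newtheorem{example}[theorem]{Example}

\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\Z}{\mathscr Z}
\newcommand{\W}{\mathscr W}
\newcommand{\F}{\mathscr F}
\newcommand{\T}{\mathscr T}
\newcommand{\N}{\mathscr N}
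\newcommand{\C}{\mathcal C}
\renewcommand{\O}{\mathcal O}
\renewcommand{\AA}{\mathbb A}
\newcommand{\GG}{\mathbb G}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\git}{/\!\!/}
\newcommand{\ctors}{{\rm (tors)}}
\newcommand{\cTheta}{{\rm ($\Theta$)}}
\newcommand{\cS}{{\rm (S)}}
\newcommand{\csat}{{\rm (sat)}}

\begin{document}
\title{Existence of Good Moduli Space Morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We classify the good moduli space morphisms out of a finite type algebraic stack with affine diagonal in characteristic zero, by giving necessary and sufficient conditions for a subgroup of the inertia to be the kernel of one. The target is an Artin stack which is not given in advance, and nothing is assumed about the stabilizers.
\end{abstract}
\maketitle

\section{Introduction}

If an affine algebraic group $G$ acts on $\spec A$ and $N\subseteq G$ is a reductive normal subgroup, then taking $N$-invariants gives a morphism $[\spec A/G]\to[\spec A^N/(G/N)]$. This is the basic example of the following notion.

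\begin{definition*}[\cite{Alper}]
  A \emph{good moduli space morphism} is a morphism of algebraic stacks $\pi\colon\X\to\Y$ such that $\pi_*$ is exact on quasi-coherent sheaves and $\pi_*\O_\X=\O_\Y$. For brevity we call it a \emph{contraction} of $\X$.
\end{definition*}

We work over an algebraically closed field $k$ of characteristic $0$. Unless stated otherwise, stacks are of finite type over $k$ and have affine diagonal.

Geraschenko and Zureick-Brown \cite{GZB} argued that contractions should be treated like proper morphisms, and proved a formal GAGA theorem for them. A stronger form of that theorem underlies the slice theorem of Alper, Hall and Rydh \cite{AHR}. In turn, the slice theorem allowed Alper, Halpern-Leistner and Heinloth \cite{AHH} to decide when a stack can be contracted to an \emph{algebraic space}.

Most stacks cannot be contracted that far. The analogy with proper morphisms suggests a broader problem: determine \emph{all} contractions of $\X$ in terms of what they contract. For proper morphisms this is the problem studied by Castelnuovo, Artin and Mori, and there the answer depends on infinitesimal neighborhoods of the locus to be contracted. Our main theorem solves the problem for good moduli space morphisms, and the answer turns out to be set-theoretic.

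What $\pi$ contracts is recorded by its \emph{kernel}, the set $\ker\pi$ of points $(x,g)$ of the inertia stack $I_\X$ with $\pi(g)=1$. By a \emph{closed subgroup} of $I_\X$ we mean a closed subset $\N\subseteq|I_\X|$ whose fiber $N_x$ over each $x\in\X(k)$ is a subgroup of the stabilizer $G_x$. We test $\N$ using the stacks
\[
  \Theta=[\AA^1/\GG_m],\qquad \Theta_R=\Theta\times\spec R,\qquad
  \ST_R=\bigl[\spec\bigl(R[a,b]/(ab-t)\bigr)/\GG_m\bigr]
\]
of \cite{AHH}, where $R=k[[t]]$, $K=k((t))$, and $a,b$ have weights $1,-1$. Each of these, and also $\Theta_K$, has a unique closed point $0$, with stabilizer $\GG_m$. A morphism $f$ from one of them to $\X$ is \emph{vertical} if it maps this $\GG_m$ into $N_{f(0)}$.

\begin{theorem}\label{T:main}
  Let $\X$ be a stack and let $\N$ be a closed subgroup of $I_\X$.
  \begin{enumerate}[i.]
  \item\label{item:existence} There is a contraction $\pi\colon\X\to\Y$ whose kernel contains $\N$ and has the same elements of finite order as $\N$ if and only if the following three conditions hold.
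    \begin{itemize}
    \item[\ctors] For each $n\ge1$, $\N$ meets $I_\X[n]=\{(x,g):g^n=1\}$ in an open subset.
    \item[\cTheta] Every morphism $\Theta_R\smallsetminus0\to\X$ which is vertical on $\Theta_K$ extends to $\Theta_R$.
    \item[\cS] For $\xi\in\X(R)$ and $g\in N_{\xi_K}(K)$, the morphism $\ST_R\smallsetminus0\to\X$ obtained by gluing $\xi$ to itself along $g$ extends to a vertical morphism on $\ST_R$.
    \end{itemize}
  \item\label{item:universal} This contraction is unique. For any stack $\Z$, it identifies $\Hom(\Y,\Z)$ with the groupoid of morphisms $h\colon\X\to\Z$ such that $\N\subseteq\ker h$.
  \item\label{item:kernel} Its kernel is equal to $\N$ if and only if the following condition also holds.
    \begin{itemize}
    \item[\csat] A morphism $\Theta\to I_\X$ which lies over a vertical morphism and sends $0$ into $\N$ also sends the open point $1$ into $\N$.
    \end{itemize}
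  \end{enumerate}
  Thus $\pi\mapsto\ker\pi$ is a bijection from isomorphism classes of contractions of $\X$ to closed subgroups of $I_\X$ satisfying these four conditions.
\end{theorem}

We do not assume that $\N$ is flat or finite over $\X$, that any stabilizer is reductive, or that $\X$ is locally a quotient stack. The examples in \S\ref{S:counterexamples} show that no condition follows from the other three. Here are the two extreme cases of the theorem.

\begin{corollary}\label{C:extreme}
  Let $\X$ be a stack.
  \begin{enumerate}[i.]
  \item $\X$ has a good moduli space, not necessarily separated, if and only if $\N=I_\X$ satisfies \cTheta{} and \cS.
  \item A closed subgroup of $I_\X$ which is finite over $\X$ is the kernel of a contraction if and only if it satisfies \ctors.
  \end{enumerate}
\end{corollary}

In \S\ref{S:deform} we deduce that contractions can be constructed one reduced irreducible component at a time, and that they deform uniquely in proper families. In \S\ref{S:walls} we show that a simple wall-crossing between Artin stacks is a pair of proper morphisms to a third Artin stack, even when none of the three has a moduli space.

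\begin{remark}[Related work]
  When the target is an algebraic space, existence criteria are due to Keel and Mori \cite{KM} for finite inertia, and to \cite{AFS,AHH} in general. Corollary \ref{C:extreme}(i) is a variant of the criteria of \cite{AHH}. Our \cTheta{} is their $\Theta$-reductivity, and our \cS{} is the part of their S-completeness which concerns automorphisms. If one already has a morphism $\X\to\Z$ with the desired kernel, those results can be applied over an atlas of $\Z$, as in \cite[\S3]{AOV11}. Theorem \ref{T:main} requires no such morphism.

  We know of two earlier general constructions of a stack from a subgroup of the inertia. Rigidification \cite[Appendix A]{AOV08} treats flat subgroups. The coarsenings studied in \cite[\S2.3]{ATW} and in Rydh's appendix to that paper treat stacks with finite inertia. Contractions between toric stacks are characterized in \cite{GS}, and \cite{Modin} constructs moduli spaces for certain stacks with non-reductive stabilizers by other means. Several of these works allow positive characteristic, which we do not treat. The universal property in part (\ref{item:universal}) is essentially in \cite{AHR2}.
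\end{remark}

\begin{remark}
  The outline of the proof comes from \cite{KM,AFS,AHH}.
  \begin{enumerate}
  \item \emph{Cover $\X$ by charts $[\spec A/H]$ with $H$ reductive.}
  \item \emph{Shrink the charts until they have the right stabilizers and the right closed points.}
  \item \emph{Show that the good moduli spaces of the charts and their overlaps form a groupoid.}
  \end{enumerate}
  In those papers the charts are \'etale, and the second step rests on the uniqueness of lifts to an \'etale chart. Our charts must remember $N_x$ and forget $G_x/N_x$. They are therefore only smooth, and $\N$ might act non-trivially on their fibers. The main new point is to rule this out (Proposition \ref{P:charts}). We do so by comparing with a chart for a Levi subgroup of $G_x$, whose fiber is an affine space.
\end{remark}

\tableofcontents

\section{Terminology}\label{S:terminology}

A \emph{point} is a $k$-point unless we say otherwise. A point $x$ of $\X$ defines a reduced locally closed substack $BG_x$. Reductive groups may be disconnected. The fibers of a closed subgroup $\N$ are closed normal subgroups. This also holds over field-valued points, because $k$-points are dense in every constructible set. If $u\colon\W\to\X$ is affine, then $G_x$ acts on the affine scheme $\W_x=\spec k\times_\X\W$, and the stabilizers of this action are the stabilizers of the points of $\W$ over $x$.

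An \emph{arc} at a point $z_0$ of a scheme is an $R$-point with closed point $z_0$. If $z_0$ lies in the closure of a constructible set, then some arc at $z_0$ has its generic point in that set. Every finite extension of $K$ is isomorphic to $k((t))$, so statements about all arcs remain available after such an extension.

We have $\Theta_R\smallsetminus0=\spec R\cup_{\spec K}\Theta_K$ and $\ST_R\smallsetminus0=\spec R\cup_{\spec K}\spec R$. We call these copies of $\spec R$ the \emph{standard sections}. Both $\Theta_R$ and $\ST_R$ have good moduli space $\spec R$, and their special fibers consist of one and two copies of $\Theta$, respectively. Since $\N$ is closed, the extension in \cTheta{} is automatically vertical.

We use the basic properties of good moduli spaces from \cite{Alper}, and the following results.
\begin{enumerate}[(A)]
\item\label{F:slice} \cite[Theorem 1.1]{AHR} If $L\subseteq G_y$ is reductive, then there are an affine $L$-scheme $Z$, a fixed point $z_0$, and a smooth affine morphism $v\colon[Z/L]\to\X$ with $v^{-1}(BG_y)=[z_0/L]$.
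\item\label{F:fundamental} \cite[Proposition 4.13]{AHR} Let $\F\to\W$ be an \'etale, separated, representable morphism of Noetherian stacks with affine diagonal and good moduli spaces $F$ and $W$. Suppose a closed point $z$ maps to a closed point with the same stabilizer. Then over a neighborhood of the image of $z$ in $F$, the map $F\to W$ is \'etale and $\F=F\times_W\W$.
\item\label{F:complete} \cite[\S3]{AHH} Let $\W\to\spec R$ be a good moduli space of finite type with affine diagonal. Then every $R$-morphism from $\Theta_R\smallsetminus0$ or $\ST_R\smallsetminus0$ to $\W$ extends over $0$.
\item\label{F:luna} \cite{Luna} Let a reductive group $L$ act on an affine scheme $Z$, and let $h\in L$ have finite order and centralizer $C$. Then $Z^h\git C\to Z\git L$ is finite, and a point of $Z^h$ with closed $C$-orbit has closed $L$-orbit.
\item\label{F:kempf} \cite[Theorem 3.4, Corollary 3.5]{Kempf} With $L$ and $Z$ as in (\ref{F:luna}), each $z\in Z$ has a cocharacter $\lambda$ such that $\lim_{s\to0}\lambda(s)z$ exists and has closed orbit, and $\lim_{s\to0}\lambda(s)g\lambda(s)^{-1}$ exists for all $g$ in the stabilizer $L_z$.\footnote{If $L$ is disconnected, apply Kempf's theorem to $L^0$ with an $L$-invariant length function. Then $L_z$ preserves the set of optimal cocharacters, which is a single orbit under the unipotent radical of the optimal parabolic.}
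\end{enumerate}
In the setting of (\ref{F:luna}), a geometric point has closed orbit exactly when its stabilizer has the largest dimension occurring in its fiber of $Z\to Z\git L$. So these points form a constructible set. Their stabilizers are reductive by Matsushima's theorem. Recall also that the elements of finite order are dense in a reductive group.

\section{Proof of Theorem \ref{T:main}}

We begin with a smooth version of Luna's fundamental lemma (\ref{F:fundamental}).

\begin{lemma}\label{L:fundamental}
  Let $\W$ be a stack with affine good moduli space $W$; we also allow $\W=\Theta_R$ or $\ST_R$. Let $\F\to\W$ be smooth and affine, and let $F=\spec\Gamma(\F,\O_\F)$. Suppose $z\in\F(k)$ lies over a closed point $w$ such that $G_w$ acts trivially on $\F_w$. Then the image of $z$ has a neighborhood $F^\circ\subseteq F$ which is smooth over $W$ and whose preimage in $\F$ is $F^\circ\times_W\W$.
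\end{lemma}
\begin{proof}
  The preimage of $BG_w$ is the closed substack $\F_w\times BG_w$, so $z$ is closed and has stabilizer $G_w$. Choose functions on $\F_w$ which are \'etale coordinates at $z$. They extend to $\F$ because $\F$ is cohomologically affine. The resulting morphism $\F\to\W\times\AA^m$ is \'etale at $z$. As $z$ is closed, it is \'etale on the preimage of a neighborhood of the image of $z$ in $F$. It sends $z$ to a closed point with the same stabilizer, so (\ref{F:fundamental}) applies.
\end{proof}

\begin{lemma}\label{L:universal}
  Let $\pi\colon\X\to\Y$ be a contraction and $\Z$ a stack. Then $\Hom(\Y,\Z)\to\Hom(\X,\Z)$ is fully faithful. A morphism $h$ is in its essential image if and only if $h$ kills every element of finite order of $\ker\pi$.
\end{lemma}
\begin{proof}
  Isomorphisms between two morphisms $\Y\to\Z$ are the sections of an affine morphism to $\Y$. So full faithfulness follows from $\pi_*\O_\X=\O_\Y$, and it persists after smooth base change on $\Y$. By descent, it suffices to factor $h$ smooth locally on $\Y$. We may thus assume $\Y$ is an affine scheme.

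  Let $V\to\Z$ be a smooth cover by an affine scheme and put $\F=\X\times_\Z V$. If $x$ is a closed point, then $G_x$ is reductive. So $h$ kills $G_x$, and $G_x$ acts trivially on $\F_x$. Lemma \ref{L:fundamental} now gives a smooth cover of $\Y$ by schemes $F^\circ$ such that $h$ lifts to $F^\circ\times_\Y\X\to V$. Since $V$ is affine, this lift factors through $F^\circ$. The converse is clear.
\end{proof}

\begin{remark}\label{R:constant}
  The lemma holds over any field of characteristic $0$: apply it over the algebraic closure and descend using full faithfulness. In particular, a morphism from $\Theta$ or $\Theta_K$ to a stack is constant if it kills the stabilizer of $0$.
\end{remark}

From here through Lemma \ref{L:lifting}, $\N$ is a closed subgroup of $I_\X$ satisfying \ctors, \cTheta{} and \cS.

\begin{definition}
  A point $y$ of $\X$ is \emph{minimal} if every vertical $f\colon\Theta\to\X$ with $f(1)\cong y$ has $f(0)\cong y$.
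\end{definition}

A non-minimal point has a different point in its closure. By Noetherian induction, every point has a minimal point in its closure. So an open substack which contains all minimal points is $\X$.

The next lemma adapts the argument from Cartan decompositions in \cite{AHH21}.

\begin{lemma}\label{L:reductive}
  If $y$ is minimal, then $N_y$ is reductive.
\end{lemma}
\begin{proof}
  Let $G=G_y$, and let $U$ be the unipotent radical of $N_y$, which is normal in $G$. Let $g\in U(K)$. Applying \cS{} to $g$ and the constant $R$-point $y$ gives a vertical $f\colon\ST_R\to\X$. By minimality, $f$ sends every point to $y$, so it is given by a $G$-torsor $\F\to\ST_R$.

  The induced $G/U$-torsor has a section away from $0$. This section extends, since $G/U$ is affine and $0$ has codimension $2$ in the regular stack $\ST_R$. Hence the cocharacter of $f$ at $0$ lands in $U$, and so is trivial. By Lemma \ref{L:fundamental} and Hensel's lemma, $\F$ has a section. Its values along the standard sections are two elements of $G(R)$ which differ by $g$. Thus $U(K)\subseteq G(R)$, which forces $U=1$.
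\end{proof}

\begin{lemma}\label{L:rigid}
  Let $u\colon\W\to\X$ be smooth and affine, and let $y$ be a minimal point such that $N_y$ acts trivially on $\W_y$. Let $\T=\Theta_R$ or $\ST_R$, and let $f\colon\T\to\X$ be a vertical morphism sending the closed point of each standard section to $y$. Then the special fiber of $\F=\T\times_\X\W$ has an open neighborhood isomorphic over $\T$ to $F^\circ\times_R\T$, with $F^\circ$ a smooth $R$-scheme.

  In particular, any lift of $f$ to $\W$ along a standard section extends to a lift over $\T$.
\end{lemma}
\begin{proof}
  By minimality $f(0)\cong y$, so the stabilizer of $0$ acts trivially on $\F_0$. Lemma \ref{L:fundamental} gives an open substack $F^\circ\times_R\T\subseteq\F$ containing all points over $0$.

  Each copy of $\Theta$ in the special fiber of $\T$ maps into $BG_y$, and the composite $\Theta\to B(G_y/N_y)$ is constant by Remark \ref{R:constant}. Since $G_y$ acts on $\W_y$ through $G_y/N_y$, the restriction of $\F$ to this copy is $\W_y\times\Theta$. So every point of the special fiber of $\F$ specializes to a point over $0$, and lies in our open substack. Finally, a lift along a standard section is an $R$-point of $F^\circ$, and this defines a section over $\T$.
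\end{proof}

\begin{definition}
  A \emph{chart} is a smooth affine morphism $u\colon[Z/H]\to\X$, with $Z$ affine and $H$ reductive, such that $N_{u(z)}\subseteq H_z$ for every geometric point $z$, with equality when the orbit of $z$ is closed.
\end{definition}

For every point $x$, the group $N_x$ fixes all points of the fiber of a chart over $x$. That fiber is smooth, so the action is trivial.

\begin{proposition}\label{P:charts}
  Every minimal point $y$ is the image of a fixed point $z_0$ in a chart $[Z/N_y]\to\X$.
\end{proposition}
\begin{proof}
  Put $G=G_y$ and $H=N_y$. By Lemma \ref{L:reductive} and Mostow's theorem \cite{Mostow}, $H$ lies in a reductive complement $L$ to the unipotent radical of $G$. In particular $G/L$ is an affine space. Take $v\colon[Z/L]\to\X$ and $z_0$ as in (\ref{F:slice}), and let $u$ be the composite $[Z/H]\to[Z/L]\to\X$. Both $u$ and $v$ are smooth and affine. Their fibers over $y$ are $G/H$ and $G/L$, and the normal subgroup $H$ acts trivially on each. We will show that $u$ is a chart near $z_0$.

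  \smallskip
  \underline{Claim 1}: \emph{Let $z$ be an arc at $z_0$, and let $h\in L(K)$ be an element of finite order $n$ fixing $z_K$. Then $h\in N_{v(z_K)}$ if and only if $h\in H(K)$. In that case $h$ acts trivially on the relative tangent space of $v$ at $z_K$.}

  The group $L$ has finitely many conjugacy classes of elements of order $n$, so $h=ch_0c^{-1}$ with $h_0\in L(k)$ and $c\in L(\overline K)$. Let $C$ be the centralizer of $h_0$, and let $D$ be the connected component of $Z^{h_0}$ containing $c^{-1}z_K$. By (\ref{F:luna}), the image of $C\cdot D$ in $Z\git L$ is closed. It contains the image of $z_K$, hence that of $z_0$. A closed $C$-orbit in $C\cdot D$ lying over the image of $z_0$ has closed $L$-orbit by (\ref{F:luna}), so it is $\{z_0\}$. Thus $z_0\in D$.

  It follows that $(z_K,h)$ and $(z_0,h_0)$ lie in the same connected component of $I_{[Z/L]}[n]$. The preimage of $\N$ in $I_{[Z/L]}[n]$ is closed, and it is open by \ctors. So $h\in N_{v(z_K)}$ if and only if $h_0\in H$, that is, if and only if $h\in H(K)$. The eigenvalues on the relative tangent bundle are locally constant on $I_{[Z/L]}[n]$, and $H$ acts trivially on $G/L$. This proves the claim.

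  \smallskip
  \underline{Claim 2}: \emph{If $z$ is an arc at $z_0$, then $N_{u(z_K)}\subseteq H_{z_K}$.}

  Let $\xi=u(z)\in\X(R)$ and $\Gamma=N_{\xi_K}$. Let $E_H$ and $E_L$ be the pullbacks of $u$ and $v$ along $\xi$. These are smooth affine $R$-schemes with special fibers $G/H$ and $G/L$, and $z$ defines sections $\sigma_H$ and $\sigma_L$. The automorphism group of $\xi_K$ acts on the generic fibers, and the stabilizers of $\sigma_H$ and $\sigma_L$ are $H_{z_K}$ and $L_{z_K}$.

  Let $g\in\Gamma(K)$. Apply Lemma \ref{L:rigid} to the morphism $\ST_R\to\X$ given by \cS, and compare the two standard sections. For $E=E_H$ or $E_L$, we find:
  \begin{itemize}
  \item[$(*)$] There is an isomorphism between two open neighborhoods of the special fiber of $E$ which is given by $g$ on the generic fiber.
  \end{itemize}
  In particular $g$ preserves $E(R)$. The same holds over every finite extension of $K$.

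  If $\varphi$ is a function on $E_H$, then $g\mapsto\varphi(g\sigma_H)$ is therefore a function on $\Gamma_{\overline K}$ whose values all have non-negative valuation. A non-constant function on a connected variety omits only finitely many values. So this function is constant on $\Gamma^0$, and $\Gamma^0$ fixes $\sigma_H$.

  Every component of $\Gamma_{\overline K}$ contains an element of finite order. After extending $K$, it remains to treat an element $g\in\Gamma(K)$ of finite order. By $(*)$, $g$ induces an automorphism of finite order of the $t$-adic completion of $E_L$. This has a fixed point on the affine space $G/L$, because the Euler characteristic of the fixed locus is the Lefschetz number \cite{Verdier}, which is $1$. Modulo each power of $t$ the fixed locus is smooth, so the point lifts to a section $\sigma'\in E_L(R)$ fixed by $g$.

  The section $\sigma'$ comes from an arc $z'$ at $z_0$, and $g\in L_{z'_K}$. By Claim 1 for $z'$, $g$ acts trivially on the tangent space of $(E_L)_K$ at $\sigma'$. Having finite order, $g$ acts trivially on the component of $(E_L)_K$ through $\sigma'$. Since $E_L$ is regular with connected special fiber, $\sigma'$ and $\sigma_L$ lie on the same irreducible component. So $g$ fixes $\sigma_L$, that is, $g\in L_{z_K}$. By Claim 1 for $z$, we get $g\in H_{z_K}$. This proves the claim.

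  \smallskip
  Let $B_1\subseteq Z$ be the locus where $N_{u(z)}\not\subseteq H_z$. Let $B_2$ be the locus where the $H$-orbit is closed and $H_z\not\subseteq N_{u(z)}$. Both are constructible and $H$-stable. By Claim 2, no arc at $z_0$ has its generic point in $B_1$. The same holds for $B_2$: if $H_{z_K}$ is reductive, then its elements of finite order are dense, and they lie in $N_{u(z_K)}$ by Claim 1. So $z_0\notin\overline{B_1\cup B_2}$. Some $H$-invariant function vanishes on this closed set and not at $z_0$. Inverting it gives a chart.
\end{proof}

Call a chart \emph{good} if it sends closed points to minimal points.

\begin{lemma}\label{L:good}
  The chart in Proposition \ref{P:charts} can be chosen to be good.
\end{lemma}
\begin{proof}
  By Proposition \ref{P:charts}, there is a surjection $u'\colon\W'\to\X$ from a finite disjoint union of charts. Let $D\subseteq|\X|$ be the image of the locus of non-closed orbits. This is a constructible set.

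  Every non-minimal point $x$ lies in $D$. Indeed, let $f\colon\Theta\to\X$ be vertical with $f(1)\cong x\not\cong f(0)$. Applying Lemma \ref{L:fundamental} to $\Theta\times_\X\W'\to\Theta$ shows that $f$ lifts to $\W'$. The lift sends $1$ to a non-closed point over $x$.

  Now let $u\colon[Z/H]\to\X$ and $z_0$ be as in Proposition \ref{P:charts}. Let $B\subseteq Z$ be the constructible set of points which have closed orbit and map into $D$. As before, it suffices to show that no arc $z$ at $z_0$ has its generic point in $B$.

  Suppose $z$ is such an arc. After extending $K$, we have $u(z_K)\cong u'(w)$ for some $w\in\W'(K)$ with non-closed orbit. By (\ref{F:kempf}) we may also assume there is a morphism $\Theta_K\to\W'$ sending $1$ to $w$ and $0$ to a point $w_0$ with closed orbit. Its composite $f\colon\Theta_K\to\X$ is vertical, and
  \[
    \dim N_{f(0)}=\dim G_{w_0}>\dim G_w\ge\dim N_{f(1)}.
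  \]
  By \cTheta, $f$ and $u(z)$ extend to $\Theta_R$. By Lemma \ref{L:rigid}, the extension lifts to $[Z/H]$ with value $z$ along the standard section. The orbit of $z_K$ is closed, so $f(0)\cong f(1)$ over $\overline K$. This contradicts the inequality.
\end{proof}

\begin{lemma}\label{L:lifting}
  Let $u\colon\W\to\X$ be a good chart and let $f\colon\Theta\to\X$ be vertical. Then any lift $w$ of $f(1)$ extends to a lift of $f$.
\end{lemma}
\begin{proof}
  By (\ref{F:kempf}), there is $\zeta\in\W(R)$ with $\zeta_K\cong w_K$ whose special point is closed. This special point maps to a minimal point of $\X$. By \cTheta, $f_K$ and $u(\zeta)$ extend to $\Theta_R$. By Lemma \ref{L:rigid}, $w_K$ then extends to a lift of $f_K$. Whether a section of an affine morphism over $\AA^1\smallsetminus0$ extends to $\AA^1$ is unaffected by field extension. So $w$ extends to a lift of $f$.
\end{proof}

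We now prove the theorem.

\step{Sufficiency in part (\ref{item:existence})}
By Lemma \ref{L:good}, there is a surjection $u\colon\W_0\to\X$ from a finite disjoint union of good charts. Put $\W_1=\W_0\times_\X\W_0$. The two projections $\W_1\to\W_0$ are smooth and affine, so $\W_0$ and $\W_1$ have affine good moduli spaces $W_0$ and $W_1$, of finite type over $k$.

We claim that the projections preserve closed points. Let $z$ be a closed point of $\W_1$ with images $w$ and $w'$. By (\ref{F:kempf}), there is $f\colon\Theta\to\W_0$ with $f(1)=w$ and $f(0)$ closed. Then $u\circ f$ is vertical, so by Lemma \ref{L:lifting} it has a second lift starting at $w'$. The two lifts define a morphism $\Theta\to\W_1$ sending $1$ to $z$. As $z$ is closed, it also sends $0$ to $z$. Hence $w\cong f(0)$ is closed, and by symmetry so is $w'$.

For such a point we have $G_w=N_{u(w)}$. This group acts trivially on the fiber of the projection over $w$, which is the fiber of $u$ over $u(w)$. So Lemma \ref{L:fundamental} applies at every closed point of $\W_1$. For each of the two projections, it shows that
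\[
  W_1\to W_0\ \text{ is smooth}\qquad\text{and}\qquad\W_1=W_1\times_{W_0}\W_0.\tag{$\dagger$}
\]
Good moduli spaces commute with base change. Hence the good moduli space of $\W_1\times_{\W_0}\W_1$ is $W_1\times_{W_0}W_1$, and similarly for triple products. The groupoid structure on $\W_1\rightrightarrows\W_0$ therefore descends to a smooth groupoid $W_1\rightrightarrows W_0$ of affine schemes. Let $\Y=[W_0/W_1]$. This stack is of finite type and has affine diagonal.

The morphism of groupoids induces $\pi\colon\X\to\Y$ and a map $\W_0\to\X\times_\Y W_0$ over $\X$. After base change along $u$, this map becomes the isomorphism in $(\dagger)$. So $\W_0=\X\times_\Y W_0$. As $\W_0\to W_0$ is a good moduli space, $\pi$ is a contraction by flat descent.

The fiber of $\ker\pi$ over $u(w)$ is $G_w$. So $\ker\pi$ contains $\N$, with equality over the images of closed points of $\W_0$. Let $h\in G_w$ have order $n$. By (\ref{F:luna}), the point $(w,h)$ specializes in $I_{\W_0}[n]$ to a point lying over a closed point of $\W_0$. That point maps into $\N$, and so by \ctors{} does $(w,h)$.

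\step{Necessity in part (\ref{item:existence})}
Let $\pi$ be as in the statement. Since torsion is dense in $\GG_m$, the subgroups $\N$ and $\ker\pi$ have the same vertical morphisms.

Multiplication by $n$ is invertible on Lie algebras, so $I_\Y[n]\to\Y$ is unramified along the identity section. That section is therefore open. Its preimage in $I_\X[n]$ is $\N\cap I_\X[n]$, which proves \ctors.

In the situation of \cTheta, the composite $\Theta_K\to\Y$ is constant by Remark \ref{R:constant}. In the situation of \cS, we have $\pi(g)=1$. In both cases, the morphism from the punctured stack to $\Y$ factors through $\spec R$. Applying (\ref{F:complete}) to $\X\times_\Y\spec R$ gives the required extension, which is vertical.

\step{Parts (\ref{item:universal}) and (\ref{item:kernel})}
Part (\ref{item:universal}) is Lemma \ref{L:universal}.

If $\Theta\to I_\X$ lies over a vertical morphism, then the composite $\Theta\to I_\Y$ is constant by Remark \ref{R:constant}. So $\ker\pi$ satisfies \csat. Conversely, suppose $\N$ satisfies \csat, and let $g\in G_w$ for a point $w$ of $\W_0$. By (\ref{F:kempf}), there is a morphism $\Theta\to I_{\W_0}$ sending $1$ to $(w,g)$ and sending $0$ to a point over a closed point of $\W_0$. Its composite to $I_\X$ lies over a vertical morphism and sends $0$ into $\N$. Thus $g\in N_{u(w)}$, and $\N=\ker\pi$.
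\hfill$\square$

\begin{proof}[Proof of Corollary \ref{C:extreme}]
  For $\N=I_\X$, conditions \ctors{} and \csat{} are vacuous, and a contraction has kernel $I_\X$ exactly when its target is an algebraic space. (The construction above gives a target with trivial stabilizers. Indeed, the charts are then \'etale, and $\W_1\to W_0\times W_0$ sends the closed points over a diagonal point $(w,w)$ to a single point of $W_1$, since $G_w=G_{u(w)}$.) We should also check that a good moduli space $X$ of $\X$ has affine diagonal. If $U$ and $V$ are affine and \'etale over $X$, then $\X_U\times_\X\X_V$ is affine over $\X_U\times\X_V$. So its good moduli space $U\times_XV$ is affine.

  If $\N$ is finite over $\X$, then vertical morphisms kill the stabilizer of $0$, so \cTheta{} and \csat{} hold by Remark \ref{R:constant}. In \cS, the element $g$ extends to an automorphism of $\xi$, so the glued morphism factors through $\spec R$.
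\end{proof}

\section{Contractions are insensitive to nilpotents (and deform in families)}\label{S:deform}

\begin{corollary}
  A closed subgroup of $I_\X$ is the kernel of a contraction if and only if its restriction to each reduced irreducible component of $\X$ is. In particular, every contraction of $\X_{\mathrm{red}}$ extends uniquely to $\X$.
\end{corollary}
\begin{proof}
  Openness can be checked on a finite closed cover, which handles \ctors. The test stacks in the other three conditions are integral, so a morphism from one of them factors through any closed substack containing the image of the generic point.
\end{proof}

For example, the contraction $[\spec A/G]\to[\spec A^N/(G/N)]$ extends to every nilpotent thickening of its source, although the morphism to $BG$ need not extend when $G$ is not reductive.

Now suppose $\X$ has a good moduli space $X$. For $X'\to X$ \'etale, let $\C_X(X')$ be the set of closed subgroups of the inertia of $\X\times_XX'$ which satisfy the four conditions. When $X'$ is affine, or $X'=X$, this is the set of contractions of $\X\times_XX'$. In each valuative condition, the morphism to $X$ factors through $\spec k$ or $\spec R$, and so lifts to any \'etale cover. Hence $\C_X$ is a sheaf.

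\begin{lemma}\label{L:stalk}
  Let $x$ be a closed point of $\X$. The stalk of $\C_X$ at the image of $x$ is the set of closed normal subgroups of $G_x$.
\end{lemma}
\begin{proof}
  By \cite[Theorem 4.12]{AHR}, after \'etale localization on $X$ we have $\X=[\spec A/G_x]$ with $x$ a fixed point. So every closed normal subgroup $N$ occurs, by taking $N$-invariants.

  Let $\pi\colon\X\to\Y$ be any contraction whose kernel at $x$ is $N$. Then $X$ is also the good moduli space of $\Y$, and $\pi(x)$ is closed. The fiber of $\pi$ over $\pi(x)$ has only one closed point, so $G_{\pi(x)}=G_x/N$. Fix a faithful representation $V$ of $G_x/N$. Applying the same theorem to $\Y$ and pulling back, we get, \'etale locally on $X$, a vector bundle on $\X$ with fiber $V$ at $x$ on which exactly the elements of $\ker\pi$ act trivially. Two bundles with fiber $V$ at $x$ are isomorphic over a neighborhood in $X$, since an isomorphism of the fibers lifts by cohomological affineness. So the germ of $\ker\pi$ depends only on $N$.
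\end{proof}

\begin{theorem}[Contractions deform uniquely]
  Suppose the good moduli space $X$ of $\X$ is proper over a finite type $k$-scheme $S$, and let $s\in S(k)$. Then every contraction of the fiber $\X_s$ extends over an \'etale neighborhood of $s$. Any two extensions agree over a smaller \'etale neighborhood.
\end{theorem}
\begin{proof}
  By Lemma \ref{L:stalk}, the map $\C_X|_{X_s}\to\C_{X_s}$ is bijective on stalks at $k$-points, so it is an isomorphism. By proper base change for sheaves of sets \cite[XII, 5.1]{SGA4}, which extends to algebraic spaces by taking a finite cover by a scheme, we get $\C_{X_s}(X_s)=\varinjlim\C_X(X\times_SS')$. Here $S'$ runs over the affine \'etale neighborhoods of $s$.
\end{proof}

\section{Counterexamples}\label{S:counterexamples}

In each of the first four examples, exactly one condition of Theorem \ref{T:main} fails.

\begin{example}[Failure of \ctors]
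  Let $\X=\AA^1\times B\mu_2$. Let $\N$ be $\mu_2$ over the origin and trivial elsewhere. It is finite over $\X$, so the other three conditions hold, but it is not open in $I_\X=I_\X[2]$.
\end{example}

\begin{example}[Failure of \cTheta]
  Let $\X=[\mathbb P^1/\GG_m]$ and $\N=I_\X$. Non-trivial automorphisms occur only on the two closed copies of $B\GG_m$, so \cS{} holds. The open point specializes to two closed points, so $\X$ has no good moduli space.
\end{example}

\begin{example}[Failure of \cS]
  Let $\X=B\GG_a$ and $\N=I_\X$. There are no non-trivial cocharacters, so \cTheta{} holds, and \cS{} fails for $g=t^{-1}$. The same happens, with finite stabilizers, for $\X=BG$ where $G\subseteq\mu_2\times\AA^1$ is the complement of $(-1,0)$. Formal GAGA also fails for these two stacks \cite[\S5]{GZB}.
\end{example}

\begin{example}[Failure of \csat]
  Let $\X=[\AA^2/SL_2]$. Let $\N$ be $SL_2$ over the origin and trivial over the open point. The open point has stabilizer $\GG_a$, so $\N$ and $I_\X$ have the same elements of finite order. Theorem \ref{T:main}(\ref{item:existence}) produces the contraction $\X\to\spec k$, whose kernel is larger than $\N$.
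\end{example}

One might hope that a stack with no good moduli space at least has a final contraction. This is false.

\begin{example}[Two contractions with no common further contraction]
  Let $\X$ be obtained by gluing $[\AA^2/\GG_m^2]$ and $\Theta$ along their open points. The monomials $xy$ and $xy^2$ define two contractions $[\AA^2/\GG_m^2]\to\Theta$. Both are isomorphisms over the open point, so both extend to $\X$. Their kernels at the origin generate $\GG_m^2$. If a contraction of $\X$ killed both, then the degeneration of the open point to the origin would be vertical. Apply \cTheta{} to this degeneration and to an $R$-point specializing from the open point to the other closed point. We would get a point lying in the closure of both closed points, which is absurd.
\end{example}

\section{Application to wall-crossing}\label{S:walls}

In variation of GIT, the quotients on the two sides of a wall map properly to the quotient on the wall. Walls also occur in stacks which have no moduli space, for instance because other points have non-reductive stabilizers. We show that the common target exists anyway.

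A \emph{simple wall} in $\X$ is a closed substack $\Z$ together with a central closed subgroup $\lambda\colon\GG_m\times\Z\to I_\Z$, subject to two conditions.
\begin{itemize}
\item The only weights of $\lambda$ on the conormal sheaf of $\Z$ are $\pm1$.
\item A morphism $\Theta_R\smallsetminus0\to\X$ extends to $\Theta_R$ whenever it sends the closed point of $\Theta_K$ into $\Z$ with cocharacter $\lambda^{\pm1}$.
\end{itemize}
The second condition holds if $\Z$ is the center of two $\Theta$-strata, in the sense of \cite{HL}, with cocharacters $\lambda$ and $\lambda^{-1}$. Let $S^\pm$ be the set of points $f(1)$, where $f\colon\Theta\to\X$ sends $0$ into $\Z$ with cocharacter $\lambda^{\pm1}$.

\begin{proposition}
  Let $\Z$ be a simple wall in $\X$. Then $S^+$ and $S^-$ are closed, and there is a contraction $\pi\colon\X\to\Y$, which is an isomorphism away from $\pi(\Z)$, such that the two morphisms
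  \[
    \X\smallsetminus S^+\longrightarrow\Y\longleftarrow\X\smallsetminus S^-
  \]
  are proper and representable.
\end{proposition}
\begin{proof}
  Let $\N$ be the union of the identity section and the image of $\lambda$. We check the three conditions of Theorem \ref{T:main}(\ref{item:existence}).

  The identity section is open in $I_\X[n]$. So for \ctors, it suffices to consider an $R$-point $(\xi,g)$ of $I_\X[n]$ whose special point is $\lambda(\zeta)$ with $\zeta\ne1$. Let $\mathcal I$ be the ideal of $\Z$. The map $\xi^*\mathcal I\to R$ is $g$-invariant, while $g$ acts on the special fiber of $\xi^*\mathcal I$ with eigenvalues $\zeta^{\pm1}$. By Nakayama's lemma the map is zero, so $\xi$ factors through $\Z$. Then $g\lambda(\zeta)^{-1}$ has finite order and is trivial at the special point, so it is trivial. Thus $(\xi,g)$ lies in $\N$.

  For \cTheta, let $f\colon\Theta_K\to\X$ be vertical. If its cocharacter is trivial, then $f$ is constant. Otherwise its cocharacter is $\lambda^{\pm m}$ for some $m>0$. The $m$th power map $\Theta\to\Theta$ is a contraction with kernel $\mu_m$ at $0$, so $f$ factors through it by Lemma \ref{L:universal}. We are reduced to the case $m=1$, which is assumed.

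  For \cS, we may assume $\xi$ factors through $\Z$ and $g\in\lambda(\GG_m(K))$. The glued morphism then factors through $B\GG_m\times\spec R\to\Z$, and it extends by (\ref{F:complete}).

  Let $\pi$ be the resulting contraction. By its construction, smooth locally on $\Y$ it is either an isomorphism or of the form $[\spec A/\GG_m]\to\spec A_0$ for a $\mathbb Z$-graded ring $A$. In the second case, the fixed locus is the preimage of $\Z$. All other stabilizers are trivial, because $\ker\pi$ and $\N$ have the same elements of finite order. So $\pi$ is an isomorphism away from $\pi(\Z)$.

  On each connected component of the fixed locus, the acting $\GG_m$ is $\lambda$ or $\lambda^{-1}$. After localizing on $\spec A_0$ we may assume the sign is constant. Vertical morphisms from $\Theta$ become constant in $\Y$, so they lift to $[\spec A/\GG_m]$ starting from any lift of $f(1)$. Hence $S^+$ and $S^-$ pull back, in some order, to the vanishing loci of $A_{>0}$ and $A_{<0}$. Their complements are $\proj A_{\ge0}$ and $\proj A_{\le0}$, which are projective over $\spec A_0$.
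\end{proof}

Characteristic $0$ was used throughout: reductive groups are linearly reductive, Levi subgroups exist, and subgroups are determined by their points.

\begin{question}
  Is there an analogue of Theorem \ref{T:main} for adequate moduli space morphisms in positive characteristic?
\end{question}

\end{document}
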